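\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand\alge{\mathfrak{A}}
\newcommand\Ba{\mathfrak{B}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ea{\mathfrak{E}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\Ma{\mathfrak{M}}
\newcommand\oink{\mathcal O}
\newcommand\Pa{\mathcal P}
\newcommand\ad{\mathbb{A}}
\newcommand\enteri{\mathbb Z}
\newcommand\finitum{\mathbb{F}}
\newcommand\GL{\mathrm{GL}}

\begin{document}

\title{Selectivity without strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selectivity theory tells which spinor genera of orders in a central simple algebra represent a commutative order $\Ha$. This decides which individual orders contain a copy of $\Ha$ only under strong approximation. We remove that hypothesis for division algebras of any degree over any global function field. If every subfield of $K\Ha$ other than the center $K$ meets $\Ha$ in an order of large discriminant, then $\Ha$ embeds optimally in all the orders of a spinor genus or in none, and the numbers of embeddings are asymptotically equal. In a definite algebra such an $\Ha$ is never selective. The threshold for the degree of the discriminant is effective, and sharp up to a power of its logarithm. For an arbitrary $\Ha$ we prove a relative statement, over a subfield of bounded discriminant. No condition is imposed on the characteristic, the constant field, the genus of orders, the conductor, or the splitting of any place.
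\end{abstract}

\section{Introduction}

Let $K$ be the function field of a smooth, projective, geometrically connected curve $X$ over $\finitum_q$. Let $\alge$ be a central division $K$-algebra of degree $n\geq2$, and let $\Da$ be an order of maximal rank in $\alge$. Unless otherwise stated, orders are $X$-orders, that is, coherent sheaves of $\oink_X$-subalgebras. For an adelic unit $x\in\alge_\ad^*$ put $\Da^x=x\Da x^{-1}$. The orders $\Da^x$ form the genus of $\Da$. Those for which $x$ is the product of an element of $\alge^*$ and an adele of reduced norm $1$ form its spinor genus.

Let $\Ha$ be an order of maximal rank in a finite extension $L\neq K$ of $K$. We say that $\Da$ \emph{represents} $\Ha$ if some $K$-embedding $\phi:L\to\alge$ maps $\Ha$ into $\Da$. The embedding is \emph{optimal} if $\phi(L)\cap\Da=\phi(\Ha)$, and $r(\Ha,\Da)$ denotes the number of optimal embeddings. The selectivity problem asks which orders in a genus represent $\Ha$.

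The answers given since Chevalley \cite{Chevalley} and Chinburg and Friedman \cite{CF} come from class field theory, and they concern spinor genera. This includes the theory of representation fields for global fields in \cite{spinor,abelianos,maximal}. For $S$-orders, where $S$ is a finite non-empty set of places, strong approximation makes every spinor genus a single conjugacy class, except when $\alge_v$ is a division algebra for all $v\in S$. In that case $\alge$ is called \emph{definite}. Definite algebras over number fields are quaternionic, but over function fields they exist in every degree, and their spinor genera can contain arbitrarily many classes. An $S$-order in a definite algebra, or in one of its subfields, extends canonically to an $X$-order by taking the valuation ring at each $v\in S$. So the definite case is contained in that of $X$-orders, where strong approximation never applies.

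The table lists the closest earlier results. The last column says whether they distinguish spinor genera (SG) or, in the absence of strong approximation, conjugacy classes (CC).

\footnotesize
\[
\begin{tabular}{|c|c|c|c|c|}
\hline
Ref. & Base field & $\alge$ & $\Da$ & Level\\
\hline\hline
\cite{CF} & number field & quaternion & maximal & SG\\ \hline
\cite{abelianos} & global field & any & maximal & SG\\ \hline
\cite{maximal} & global field & prime degree & any & SG\\ \hline
\cite{DSP} & $\mathbb Q$ & definite quaternion & via ternary forms & CC\\ \hline
\cite{AT} & $\finitum_p(t)$, $p\equiv1\ (4)$ & definite quaternion & via ternary forms & CC\\ \hline
\cite{EMPZ} & $\finitum_q(t)$ & definite quaternion & maximal & CC\\ \hline
\end{tabular}
\]
\normalsize

The last three entries rest on estimates for half-integral weight forms or for central $L$-values of $\GL_2$. Related equidistribution theorems for quadratic extensions of function fields are in \cite{ST,Saettone}. In higher degree, the analogue of Duke's theorem for the \emph{split} algebra over $\mathbb Q$ is proved for cubic fields in \cite{ELMV}, and for totally real fields of larger prime degree in \cite{OAI}. For division algebras over $\mathbb Q$, entropy bounds are given in \cite{Kh}. We know of no earlier local-global principle for the individual orders of a definite algebra of degree $n>2$.

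Here we prove one in every degree. Define the \emph{height} of an order as $h(\Ha)=-\deg\Ha$, where $\Ha$ is regarded as a vector bundle on $X$. In a separable algebra, this is half the degree of the discriminant. Put
$$\delta=h(\Da),\qquad m(\Ha)=\min_{K\subsetneq F\subseteq L}h(\Ha\cap F),$$
where $F$ runs over intermediate fields. Let $\omega$ be the number of prime factors of $n$, counted with multiplicity, and let
$$T=C(\delta+2)\big(\log(\delta+2)\big)^\omega.$$
The constant $C$ is chosen in \S5. Like all the constants in this paper, it is effective and depends only on $K$ and $n$. The field $L$ need not be a maximal subfield, nor be separable.

\begin{Theorem}\label{th1}
Assume that $m=m(\Ha)>T$. Then $\Ha$ is optimally represented either by every order in the spinor genus of $\Da$ or by none of them. Moreover, there is a constant $c>0$ such that every $\Da'$ in this spinor genus satisfies
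$$r(\Ha,\Da')=\Big(1+O\big(q^{-cm/(\log m)^\omega}\big)\Big)\,r(\Ha,\Da).$$
\end{Theorem}

For every $n$, the theorem is false if $T$ is replaced by a small enough multiple of $\delta$; see the example in \S5. When $n$ is prime, it applies to all but finitely many of the orders that are optimally represented by a given genus. When $n$ is composite, small subfields must be taken into account, since an order that does not represent $\Ha\cap F$ cannot represent $\Ha$. To this end, define the \emph{core} of $\Ha$ as the compositum of the intermediate fields $F$ with $h(\Ha\cap F)\leq T$. It meets $\Ha$ in an order of height $O(T)$. The next result has no hypothesis on $\Ha$.

\begin{Theorem}\label{th2}
Assume that $L\subseteq\alge$ and $L\cap\Da=\Ha$. Let $\Ba$ be the centralizer in $\alge$ of the core of $\Ha$. Then $\Da^x$ represents $\Ha$ optimally for every $x\in\Ba_\ad^*$ whose reduced norm to the center of $\Ba$ is $1$.
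\end{Theorem}

In definite algebras the spinor obstruction disappears.

\begin{cor}\label{c1}
Assume that $\alge_v$ is a division algebra for some place $v$, and that $\Da_v$ is maximal. This holds for every $S$-order in a definite algebra. If $m(\Ha)>T$ and one order in the genus of $\Da$ represents $\Ha$ optimally, then all of them do.
\end{cor}

For embeddings that are not required to be optimal we obtain the following.

\begin{cor}\label{c2}
Assume that the maximal order $\oink_L$ satisfies $m(\oink_L)>T$. Then an arbitrary order $\Ha$ in $L$ is represented by $\Da$ if and only if it is represented by some order in the spinor genus of $\Da$. If $n$ is prime, the assumption fails for only finitely many isomorphism classes of subfields $L$ of $\alge$.
\end{cor}

For these fields, therefore, the computations of representation fields in \cite{abelianos,maximal} describe conjugacy classes, and not only spinor genera.

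The proof compares two embeddings of $\Ha$ that are congruent modulo a short list of small primes. The list is long enough to average over the class group, and short enough for congruent pairs to exist. Comparing the two averages lets us replace $L$ by a much smaller subfield, and we iterate. Several ingredients are borrowed. Congruent pairs of embeddings go back to Linnik \cite{Linnik}, and averaging a torus period over small primes is used in \cite{Venkatesh}. The averaging over random subset products is that of Erd\H os and R\'enyi \cite{ER}; products of split primes also occur in \cite{mixing}. Bounding the height of Hecke returns is the idea of \cite{BL,SV}, and the last step is equidistribution of Hecke points as in \cite{COU}. The deep inputs are the Riemann hypothesis for curves and the Ramanujan bound over function fields. In particular, we make no claim about number fields.

\section{Heights}

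In what follows, subfields of $\alge$ contain $K$, and all degrees of places, divisors and ideles are taken over $\finitum_q$. The notation $a\ll b$ means that $a$ is at most a constant times $\max\{b,1\}$. The symbol $O$ has its usual meaning. We write $g$ for the genus of $X$ and $\Ba_F$ for the centralizer of a subfield $F$.

For a $K$-subspace $W\subseteq\alge$, the sheaf $W\cap\Da$ is a subbundle of $\Da$. Put $h(W)=-\deg(W\cap\Da)$, and $h(a)=h(Ka)$ for $a\in\alge^*$. Heights relative to another order $\Da'$ are written $h_{\Da'}$. The reduced trace form shows that the places where $\Da_v$ is not a matrix ring over $\oink_v$ have total degree at most $2\delta$.

\begin{lemma}\label{heights}
\begin{enumerate}
\item We have $h(a)\geq0$ and $h(ab)\leq h(a)+h(b)$. For any basis $\{a_i\}$ of $W$ we have $h(W)\leq\sum_ih(a_i)$.
\item Subbundles of $\Da$, and orders in subalgebras of $\alge$, have degree $\ll1$. Every subspace $W$ has a basis whose elements have height $\ll h(W)$.
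\item Let $W$ be the algebra generated by two subalgebras $W_1$ and $W_2$. Then $h(W)\ll h(W_1)+h(W_2)$. The places $v$ where $(W_1\cap\Da)_v$ and $(W_2\cap\Da)_v$ do not generate $(W\cap\Da)_v$ have total degree $\ll h(W_1)+h(W_2)$.
\item For a subfield $F$ we have $h(\Ba_F)\ll h(F)+\delta$.
\item The genus of $F$ and the dimension of $\oink_F/(F\cap\Da)$ are $\ll h(F)$. If $E\subseteq F$, then $h(E)\leq h(F)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a line subsheaf of an order. Since $\alge$ is a division algebra, the reduced norm gives a non-zero map $\mathcal L^{\otimes n}\to\oink_X$. So $\deg\mathcal L\leq0$. The rest of (1) follows by taking products and direct sums of line subsheaves.

Let $\mathcal V$ be a bundle of rank $r$ having no line subsheaf of positive degree. Its twist by a divisor of degree $-1$ has no sections, so $\deg\mathcal V\leq rg$ by Riemann--Roch. This proves the first half of (2). It also shows that the line quotients of $W\cap\Da$ have degree at least $-h(W)-n^2g$. By Serre duality, $H^1$ of $(W\cap\Da)(R)$ vanishes for every divisor $R$ with $\deg R>h(W)+n^2g+2g-2$. Hence, for some $R$ with $\deg R\ll h(W)$, the sections of this bundle generate its fiber at a fixed place. They span $W$, and have height at most $\deg R$.

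For (3), take bases of $W_1$ and $W_2$ as in (2), and choose a basis of $W$ among the words of length at most $n^2$ in them. The corresponding products of line subsheaves lie in the ring generated by $W_1\cap\Da$ and $W_2\cap\Da$. Their direct sum has degree $-d$ with $d\ll h(W_1)+h(W_2)$. As $\deg(W\cap\Da)\ll1$, both claims follow.

For (4), take a basis $\{a_i\}$ of $F$ as in (2). Commutators define a map $\Da\to\bigoplus_i\Da\otimes(Ka_i\cap\Da)^{-1}$ with kernel $\Ba_F\cap\Da$. The line subsheaves of its image have degree at most $\max_ih(a_i)$. By the argument for (2), the image has degree $\ll h(F)$, which gives (4).

Finally, let $F$ have genus $g_F$ and constant field $\finitum_{q^e}$, so that $e$ divides $n$. Riemann--Roch gives
$$h(F)=eg_F+\dim_{\finitum_q}\big(\oink_F/(F\cap\Da)\big)+O(1).$$
Neither $e$, nor the genus, nor this dimension increases on passing to a subfield. This proves (5).
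\end{proof}

Since $K$ has degree of imperfection one, each of its finite extensions is simple. In particular, a subfield of $\alge$ has at most $2^n$ subfields.

\section{Hecke operators}

Fix a subfield $F$ of $\alge$. Then $\Ba_F$ is a central division $F$-algebra of degree $n_F=n/[F:K]$. Let $N_F$ be its reduced norm, with values in the idele group $J_F$ on adelic points. Put
$$\Ea_F=\Ba_F\cap\Da,\qquad\Delta(F)=\delta+\max\{h(F),1\}.$$
Choose once and for all an idele $\varpi\in J_K$ of degree $1$, and define
$$G_F=\{x\in\Ba_{F,\ad}^*:n\mid\deg N_F(x)\}/\varpi^\enteri,\qquad
C_F=\{a\in J_F:n\mid\deg a\}/F^*\varpi^{n_F\enteri}.$$
Each element of $G_F$ has a unique representative whose norm has degree $0$. Thus $C_F$ is the idele class group of degree $0$, and $[G_F]=\Ba_F^*\backslash G_F$ is compact. We give $[G_F]$ its invariant probability measure. The norm $N_F$ maps it onto $C_F$. For a character $\chi$ of $C_F$ we write $\chi(x)$ instead of $\chi(N_F(x))$; these functions are orthonormal on $[G_F]$.

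If $E\subseteq F$, then $G_F\subseteq G_E\subseteq G:=G_K$, and $N_E=N_{F/E}\circ N_F$ on $G_F$. By class field theory, $N_{F/E}(C_F)$ has index at most $n$ in $C_E$. Let $U=\prod_v\Da_v^*$ and $U_F=U\cap G_F$. For an effective divisor $Q$ on $X$, let $U(Q)$ be the group of elements of $U$ that are congruent to $1$ modulo $Q$.

\begin{lemma}\label{mass}
There is a constant $C_0\geq1$ such that every point of $[G_F]/U_F$ has measure at least $q^{-C_0\Delta(F)}$. A character of $C_F$ that is trivial on $U_F\cap U(Q)$ has a conductor of degree $\ll\Delta(F)+\deg Q$.
\end{lemma}

\begin{proof}
The points of $[G_F]/U_F$ are the classes, under left multiplication by $\Ba_F^*$, of the lattices $x\Ea_F$ with $\deg N_F(x)=0$. These lattices have the same degree as $\Ea_F$. By Lemma \ref{heights}(4) and Riemann--Roch, there is one divisor $R$, with $\deg R\ll\Delta(F)$, such that every $x\Ea_F(R)$ has a non-zero section $s$. Then $s^{-1}x\Ea_F(R)$ contains $\Ea_F$ with codimension at most $n^2\deg R$. The lattices containing a given one of rank $r$ are counted, according to codimension, by $\prod_{i=0}^{r-1}Z_X(q^it)$, where $Z_X$ is the zeta function. So there are $q^{O(\Delta(F))}$ points. Their measures are inversely proportional to the orders of the groups $\Ba_F^*\cap xU_Fx^{-1}$. Each of these is the multiplicative group of a finite field with at most $q^n$ elements. The first claim follows.

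Let $\Ma\supseteq\Ea_F$ be a maximal order of $\Ba_F$. By Lemma \ref{heights}(2) and (4), we have $\Ma(-R')\subseteq\Ea_F$ for an effective divisor $R'$ of degree $\ll\Delta(F)$. So $U_F\cap U(Q)$ contains the adelic units of $\Ma$ that are congruent to $1$ modulo $R'+Q$. At every place of $F$, the order $\Ma$ contains the ring of integers of an unramified extension of degree $n_F$. Hence the norms of these units include all the unit ideles congruent to $1$ modulo $R'+Q$.
\end{proof}

Call a place $v$ of $K$ \emph{regular} for $F$ if $\Da_v=\mathrm{End}(\Lambda_v)$ for a lattice $\Lambda_v\cong\oink_v^n$, and $(F\cap\Da)_v$ is the maximal order $\oink_{F,v}$. The other places have total degree $\ll\Delta(F)$. At a regular place, $\Lambda_v$ is free of rank $n_F$ over $\oink_{F,v}$, because $\alge_v$ is free over $F_v$. Hence $\Ea_{F,v}\cong\mathbb M_{n_F}(\oink_{F,v})$. Let $\pi_v$ be a uniformizer and let $V_v=\pi_v^{-1}\Lambda_v/\Lambda_v$. The $\Ea_{F,v}$-submodules of $V_v$ correspond to the ideals of $\oink_{F,v}/\pi_v$, so there are at most $2^n$ of them. For each line $\ell\subseteq V_v$ choose $g_\ell\in\alge_v^*$ with $g_\ell\Lambda_v/\Lambda_v=\ell$. Then $ug_\ell U=g_{u_v\ell}U$ for $u\in U$.

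For a multiple $d$ of $n$, let $\Pa_d(F)$ be the set of places $\wp$ of $F$, of degree $d$, that have residue degree $1$ over a regular place $v$. For such a place define
$$t_\wp=\mathrm{diag}(\pi_\wp^{-1},1,\dots,1)\in\GL_{n_F}(F_\wp),\qquad
T_\wp\varphi(x)=\int_{\GL_{n_F}(\oink_\wp)}\varphi(xut_\wp)\,du,$$
where $du$ has mass $1$ and $\varphi$ is a right $\GL_{n_F}(\oink_\wp)$-invariant function on $[G_F]$. Note that both $t_\wp^{-1}$ and $\pi_vt_\wp$ belong to $\Da_v$. The subspace $V[\wp]=\wp^{-1}\Lambda_v/\Lambda_v$ of $V_v$ is a simple $\Ea_{F,v}$-module. If $f$ is a function on $[G]/U$, then
\begin{equation}\label{lines}
T_\wp f(x)=\text{ the average of }f(xg_\ell)\text{ over the lines }\ell\subseteq V[\wp].
\end{equation}
If $E\subseteq F$, the place $\wp_E$ of $E$ below $\wp$ belongs to $\Pa_d(E)$, and $V[\wp]\subseteq V[\wp_E]$.

\begin{lemma}\label{ramanujan}
For $\wp\in\Pa_d(F)$, the $L^2$-norm of $T_\wp$ on the functions orthogonal to all the characters of $C_F$ is at most $nq^{-d/2}$.
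\end{lemma}

\begin{proof}
Extend these functions by zero to $\Ba_F^*\backslash\Ba_{F,\ad}^*/\varpi^\enteri$. It suffices to bound the eigenvalue of $T_\wp$ on an automorphic representation $\pi$ that is unramified at $\wp$ and is not a character of the reduced norm. By \cite{BR}, $\pi$ agrees at every split place with a discrete automorphic representation $\pi'$ of $\GL_{n_F}$ over $F$, and $\pi'$ determines $\pi$. In particular $\pi'$ is not a character.

By \cite{MW}, $\pi'$ is the Speh representation of length $j$ attached to a unitary cuspidal representation of $\GL_{n_F/j}$, and $j<n_F$. The Satake parameters of the cuspidal representation have absolute value $1$ by \cite[Th.~VI.10]{Laf}. So the Satake parameters $z_i$ of $\pi'$ at $\wp$ satisfy $|z_i|^{\pm1}\leq q^{d(n_F-2)/2}$. The eigenvalue is
$$\frac{q^{d(n_F-1)/2}\sum_iz_i^{-1}}{1+q^d+\cdots+q^{d(n_F-1)}},$$
and the bound follows.
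\end{proof}

\begin{lemma}\label{primes}
Let $Q$ be an effective divisor. Let $d$ be a multiple of $n$ that exceeds a suitable constant times $\log(\Delta(F)+\deg Q+1)$. Then $\#\Pa_d(F)\geq q^d/2d$. If $Q$ contains no place of degree $d$, the average of the operators $T_\wp$, for $\wp\in\Pa_d(F)$, has norm at most $1/2$ on the functions of mean zero on $[G_F]/(U_F\cap U(Q))$.
\end{lemma}

\begin{proof}
Only $O(q^{d/2}+\Delta(F))$ places of $F$ of degree $d$ lie outside $\Pa_d(F)$. Let $\finitum_{q^e}$ be the constant field of $F$, and recall that $e\mid d$. By the Riemann hypothesis for the zeta function and the Hecke $L$-functions of $F$ \cite[Ch.~9]{Rosen}, together with Lemmas \ref{heights}(5) and \ref{mass}, we have
$$\#\Pa_d(F)=\frac{eq^d}{d}+O\big(\Delta(F)q^{d/2}\big),\qquad
\sum_{\wp\in\Pa_d(F)}\chi(t_\wp)=O\big((\Delta(F)+\deg Q)q^{d/2}\big)$$
for every non-trivial character $\chi$ of $C_F$ that is trivial on $U_F\cap U(Q)$. Since $T_\wp\chi=\chi(t_\wp)\chi$, this gives the bound on the span of the characters. Lemma \ref{ramanujan} gives it on the orthogonal complement.
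\end{proof}

\section{A descent principle}

For a function $f$ on $[G]/U$ and a character $\chi$ of $C_F$, define the period
$$P_F(f,\chi)=\int_{[G_F]}f(x)\overline{\chi(x)}\,dx.$$
The purpose of this section is to express it through periods for a smaller field. We need two lemmas.

\begin{lemma}\label{linear}
Let $W$ be a space of dimension at most $n$ over a finite field with at least $2^{n+1}$ elements. Let $R$ and $R'$ be finite algebras acting on $W$, each with at most $2^n$ invariant subspaces, and with no common invariant subspace other than $0$ and $W$. Then any non-zero vector is carried to any other by a product of at most $2n$ elements of $R^*\cup R'^*$.
\end{lemma}

\begin{proof}
A space over a field with $s$ elements is not a union of $s$ proper subspaces. So every subspace $W'$ contains a vector $w(W')$ generating the same $R$-module as $W'$, and also the same $R'$-module. Recall that two generators of a cyclic module over a finite ring differ by a unit, by Bass's lemma \cite[(20.9)]{Lam}.

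Given $w_0\neq0$, put $W_1=Rw_0$, $W_2=R'W_1$, $W_3=RW_2$, and so on. Let $w_j=w(W_j)$. Both $w_{j-1}$ and $w_j$ generate $W_j$ over the relevant algebra, so they differ by one of its units. The spaces $W_j$ increase strictly until they reach $W$. Hence $n$ units carry $w_0$ to the vector $w(W)$, which does not depend on $w_0$.
\end{proof}

\begin{lemma}\label{pair}
Let $Q$ be an effective divisor, and let $Z\subseteq[G_F]$ have measure at least $1/2$. Then there are $x,x'\in G_F$ with images in $Z$, an element $\gamma\in\alge^*$, and $k\in U(Q)$, such that
$$x'=\gamma xk,\qquad h(F\cap\gamma^{-1}F\gamma)\ll\delta+\deg Q+\log\Delta(F).$$
\end{lemma}

\begin{proof}
By Lemma \ref{mass} for the field $K$, the set $[G]/U(Q)$ has at most $q^{C_0(\delta+1)+n^2\deg Q}$ elements. By Lemma \ref{primes}, we can choose $d\ll\delta+\deg Q+\log\Delta(F)$ and a set $\Pa\subseteq\Pa_d(F)$, lying over distinct places of $K$, with
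$$\#\Pa\geq2(n2^n+2)\cdot\#\big([G]/U(Q)\big).$$
Right translations preserve the measure. So there is an adele $x_0$, with class in $G_F$, such that $x_0t_\wp\in Z$ for at least half of the places $\wp\in\Pa$. Among these points there are $n2^n+2$ with the same image in $[G]/U(Q)$. Call one of them $x$, and write the others as $x_i=\gamma_ixk_i$, with $\gamma_i\in\alge^*$ and $k_i\in U(Q)$. No power of $\varpi$ is needed, because all their norms have the same degree.

Let $F_i=F\cap\gamma_i^{-1}F\gamma_i$, and let $\sigma_i:F_i\to F$ be conjugation by $\gamma_i$. There are at most $n2^n$ possible pairs $(F_i,\sigma_i)$. So two of them, with indices $i\neq j$, coincide. Then $\beta=\gamma_i\gamma_j^{-1}$ commutes with $\sigma_i(F_i)$. Moreover,
$$\beta=x_0t_\wp kt_{\wp'}^{-1}x_0^{-1},$$
where $k\in U$, and $\wp,\wp'\in\Pa$ lie over distinct places $v,v'$.

The reduced norm of $\beta$ has valuation $-1$ at $v$. It is also an $\big(n/[K(\beta):K]\big)$-th power in $K$. Hence $K(\beta)$ is a maximal subfield, and so it contains $\sigma_i(F_i)$. Relative to $\Da^{x_0}$, the element $\beta$ is integral outside $v$ and has at most a simple pole at $v$. Its height is therefore at most $d$. Lemma \ref{heights}(1) and (5) give $h_{\Da^{x_0}}(\sigma_i(F_i))\ll d$.

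Finally, a subfield of $F$ has the same intersection with all the orders $\Da^y$ for $y\in G_F$. Conjugation by $\gamma_i$ carries $\Da^x$ to $\Da^{x_i}$. Thus $h(F_i)=h(\sigma_i(F_i))\ll d$, and we take $x'=x_i$.
\end{proof}

\begin{proposition}\label{descent}
There are constants $C_1,C_2\geq1$ with the following property. Let $h=h(F)\geq2$, and let $d$ be a multiple of $n$ with $\delta+C_1\log h\leq d\leq h$. Let $E\subsetneq F$ contain every subfield of $F$ of height at most $C_2d\log h$. Then, for every function $f$ on $[G]/U$ with $|f|\leq1$, and every character $\chi$ of $C_F$,
\begin{equation}\label{formula}
P_F(f,\chi)=\sum_{\chi'\circ N_{F/E}=\chi}P_E(f,\chi')+O\big(q^{C_0\Delta(E)-d/2}\big),
\end{equation}
where $\chi'$ runs over characters of $C_E$.
\end{proposition}

\begin{proof}
If $\chi$ is non-trivial on $U_F$, all the periods in (\ref{formula}) vanish. So assume it is trivial there. Note that $\Delta(F)\leq2h$.

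For each regular place $v$ of degree $d$, and each line $\ell\subseteq V_v$, define
$$\varphi_\ell(x)=f(xg_\ell)\overline{\chi(x)},\qquad\Phi(\ell)=\int_{[G_F]}\varphi_\ell(x)\,dx.$$
There are $q^{O(d)}$ such functions, and $\varphi_\ell$ is invariant under $U_F\cap U(v)$. A change of variables shows that
\begin{equation}\label{exact}
\Phi(u\ell)=\Phi(\ell)\quad\text{for }u\in\Ea_{F,v}^*.
\end{equation}

\emph{Step 1: a short average.} Choose $d_1\ll\log h$ so that Lemma \ref{primes} applies in degree $d_1$ to each of the divisors $v$ above. We take $C_1$ large enough that $d_1<d$. Let $\psi$ have mean zero and be invariant under $U_F\cap U(v)$. Each $T_\wp$ has norm at most $1$, so
$$\big\|\tfrac12(1+T_\wp)\psi\big\|^2\leq\tfrac12\|\psi\|^2+\tfrac12\mathrm{Re}\langle T_\wp\psi,\psi\rangle.$$
The average of the right hand side over $\wp\in\Pa_{d_1}(F)$ is at most $\frac34\|\psi\|^2$. Choose $\wp_1,\dots,\wp_s$ independently and uniformly in $\Pa_{d_1}(F)$, and put $\mathcal A=\prod_i\frac12(1+T_{\wp_i})$. The expected value of $\|\mathcal A\varphi_\ell-\Phi(\ell)\|^2$ is then at most $(3/4)^s$. Hence, for some $s\ll d$ and some choice of the places,
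$$\sum_{v,\ell}\|\mathcal A\varphi_\ell-\Phi(\ell)\|^2\leq\tfrac12q^{-2d}.$$
It follows that there is a set $Z\subseteq[G_F]$, of measure at least $1/2$, such that
\begin{equation}\label{generic}
|\mathcal A\varphi_\ell(x)-\Phi(\ell)|\leq q^{-d}\quad\text{for all }x\in Z\text{ and all }v,\ell.
\end{equation}

Let $Q$ be the sum, with multiplicities, of the places of $K$ below $\wp_1,\dots,\wp_s$. Then $\deg Q\ll d\log h$. We have $\mathcal A\varphi(x)=\int\varphi(xb)\,d\lambda(b)$ for a probability measure $\lambda$ on $G_F$. Each $b$ in its support is a product of at most one factor from each set $\GL_{n_F}(\oink_{\wp_i})t_{\wp_i}$. So $b$ is trivial outside $Q$, its inverse is integral, and its poles are bounded by $Q$. Consequently
\begin{equation}\label{conj}
b^{-1}U(Q)b\subseteq U.
\end{equation}

\emph{Step 2: a second symmetry.} Apply Lemma \ref{pair} to $Z$ and $Q$. We get $x'=\gamma xk$, and the field $F'=F\cap\gamma^{-1}F\gamma$ has height $\ll d\log h$. We choose $C_2$ so that this implies $F'\subseteq E$.

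Let $v$ be a regular place of degree $d$, which therefore is not in $Q$. By (\ref{conj}), $b^{-1}kb$ belongs to $U$, and its component at $v$ is $k_v$. Hence
$$f(x'bg_\ell)=f\big(xb(b^{-1}kb)g_\ell\big)=f(xbg_{k_v\ell}).$$
Multiply by $\overline{\chi(b)}$ and integrate against $\lambda$. This gives
$$\chi(x')\mathcal A\varphi_\ell(x')=\chi(x)\mathcal A\varphi_{k_v\ell}(x).$$
By (\ref{generic}), we have $|\chi(x')\Phi(\ell)-\chi(x)\Phi(k_v\ell)|\leq2q^{-d}$ for every $\ell$. Using this twice, along with (\ref{exact}), we obtain
\begin{equation}\label{approx}
|\Phi(u\ell)-\Phi(\ell)|\leq4q^{-d}\quad\text{for }u\in k_v\Ea_{F,v}^*k_v^{-1}.
\end{equation}

\emph{Step 3: the two symmetries together.} By the double centralizer theorem, $\Ba_F$ and $\gamma^{-1}\Ba_F\gamma$ generate $\Ba_{F'}$. The intersections of these three algebras with $\Da^x$ are
$$x\Ea_Fx^{-1},\qquad\gamma^{-1}x'\Ea_Fx'^{-1}\gamma=xk\Ea_Fk^{-1}x^{-1},\qquad x\Ea_{F'}x^{-1}.$$
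The first two have the same degree as $\Ea_F$, and hence height $\ll h$. Apply Lemma \ref{heights}(3) to $\Da^x$. It shows that, outside a set of places of total degree $\ll h$, the rings $\Ea_{F,v}$ and $k_v\Ea_{F,v}k_v^{-1}$ generate $\Ea_{F',v}$. If $C_1$ is large, Lemma \ref{primes} provides $\wp\in\Pa_d(F)$ lying over a place $v$ outside that set, and also $q^d\geq2^{n+1}$.

The space $V[\wp_{F'}]$ is a simple $\Ea_{F',v}$-module. So Lemma \ref{linear} applies to it, with $R$ and $R'$ the reductions modulo $\pi_v$ of our two rings. Units lift from these reductions. By (\ref{exact}) and (\ref{approx}), the values of $\Phi$ on any two lines of $V[\wp_{F'}]$ differ by $O(q^{-d})$.

Now $V[\wp]\subseteq V[\wp_E]\subseteq V[\wp_{F'}]$. On the line $t_\wp\Lambda_v/\Lambda_v$, the function $\Phi$ takes the value $\chi(t_\wp)P_F(f,\chi)$. We average over the lines of $V[\wp_E]$ and use (\ref{lines}) for the field $E$, to get
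\begin{equation}\label{hecke}
\chi(t_\wp)P_F(f,\chi)=\int_{[G_F]}T_{\wp_E}f(y)\,\overline{\chi(y)}\,dy+O(q^{-d}).
\end{equation}

\emph{Step 4: the spectral gap.} On $[G_E]$, write $f=\sum_{\chi'}P_E(f,\chi')\chi'+f_0$. Here $\chi'$ runs over the characters of $C_E$ that are trivial on $U_E$, while $f_0$ is orthogonal to all characters and $\|f_0\|\leq1$. By Lemmas \ref{mass} and \ref{ramanujan},
$$\sup|T_{\wp_E}f_0|\leq nq^{C_0\Delta(E)/2-d/2}.$$
The function $T_{\wp_E}\chi'=\chi'(t_{\wp_E})\chi'$ contributes to the integral in (\ref{hecke}) only if $\chi'\circ N_{F/E}=\chi$. In that case $\chi'(t_{\wp_E})=\chi(t_\wp)$, because $\chi'$ is unramified at $\wp_E$ and $\wp$ has residue degree $1$. Dividing by $\chi(t_\wp)$ gives (\ref{formula}).
\end{proof}

\section{Computation of the representation numbers}

The error in (\ref{formula}) is small only if the height of $E$ is much less than $d$. We arrange this by finding a gap among the heights of the subfields of $F$. The next lemma fixes the constant $C$ in the definition of $T$, up to enlarging it.

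\begin{lemma}\label{gap}
If $C$ is large enough, there is a constant $c_1>0$ with the following property. Whenever $h=h(F)>T$, there are a subfield $E\subsetneq F$ and an integer $d\geq c_1h/(\log h)^\omega$ such that $C_0\Delta(E)\leq d/24$, and such that (\ref{formula}) holds, for all $f$ and $\chi$, with error $O(q^{-d/3})$. The constant $c_1$ and the implied constant do not depend on $C$.
\end{lemma}

\begin{proof}
For $\tau\geq1$, let $F[\tau]$ be the compositum of the subfields of $F$ of height at most $\tau$. By Lemma \ref{heights}(3), we have $h(F[\tau])\leq C_3\tau$ for a constant $C_3\geq1$. Put $\eta=1/(24C_0)$ and $M=4C_2C_3\eta^{-1}\log h$. For $1\leq j\leq\omega+1$, let $d_j$ be the least multiple of $n$ exceeding $hM^{-j}$, and let $\tau_j=C_2d_j\log h$. If $C$ is large, so is $h$, and then $d_j\leq2hM^{-j}$. Therefore
$$h(F[\tau_1])\leq\eta h/2,\qquad h(F[\tau_{j+1}])\leq\eta d_j/2.$$
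In particular $F[\tau_1]\neq F$. The chain $F\supsetneq F[\tau_1]\supseteq\cdots\supseteq F[\tau_{\omega+1}]$ has at most $\omega$ strict inclusions. So $F[\tau_j]=F[\tau_{j+1}]$ for some $j\leq\omega$. Call this field $E$, and take $d=d_j$. Then $h(E)\leq\eta d/2$ and $d\geq hM^{-\omega}$.

The inequality $h>T$ forces $h/(\log h)^\omega$ to exceed any prescribed multiple of $\delta+2$, provided that $C$ is large. We may thus assume that $\delta+1\leq\eta d/2$ and $\delta+C_1\log h\leq d\leq h$. Then $\Delta(E)\leq\eta d$, and Proposition \ref{descent} applies.
\end{proof}

Let $L\subseteq\alge$, and let $\mu$ be the image in $Y=[G]/U$ of the probability measure on $[G_L]$. For a subfield $E\subseteq L$, let $\rho_E$ be the sum of the characters of $C_E$ that are trivial on both $N_{L/E}(C_L)$ and $N_E(U_E)$. As a function on $[G_E]$, it depends only on $N_E(x)$. Its values are non-negative integers, and it is positive on $G_L$ and on the kernel of $N_E$. Let $\nu_E$ be the image in $Y$ of the measure $\rho_E(x)\,dx$.

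\begin{proposition}\label{main}
There is a subfield $E\subseteq L$, with $h(E)\leq T$, such that
$$\mu(y)=(1+\theta_y)\nu_E(y),\qquad|\theta_y|\leq1/2,$$
for every $y\in Y$. If $m=m(L\cap\Da)>T$, then $E=K$ and $\theta_y=O\big(q^{-cm/(\log m)^\omega}\big)$, with $c=c_1/4$.
\end{proposition}

\begin{proof}
If $h(L)\leq T$, take $E=L$, so that $\mu=\nu_E$. Otherwise, apply Lemma \ref{gap} repeatedly. We get a chain $L=F_0\supsetneq\cdots\supsetneq F_r=E$, where $h(E)\leq T$ and $h(F_i)>T$ for $i<r$, together with integers $d_0,\dots,d_{r-1}$. Let $d$ be the least of them. It is as large as we wish when $C$ is large.

At each stage, at most $n$ characters of $C_{F_i}$ are trivial on the norms from $L$. Combining the formulas (\ref{formula}), we obtain for $|f|\leq1$
$$\int f\,d\mu=P_L(f,1)=\sum_{\chi\circ N_{L/E}=1}P_E(f,\chi)+O(q^{-d/3})=\int f\,d\nu_E+O(q^{-d/3}).$$
In particular, $\mu(y)=\nu_E(y)+O(q^{-d/3})$ for every $y\in Y$.

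By Lemma \ref{heights}(5), we have $\Delta(E)\leq\Delta(F_{i+1})+O(1)$ for every $i<r$. Hence $C_0\Delta(E)\leq d/12$. Lemma \ref{mass} then shows that $\nu_E(y)\geq q^{-d/12}$ whenever $\nu_E(y)\neq0$. If $\nu_E(y)=0$, then $\mu(y)=0$, as $\rho_E$ is positive on $G_L$. In both cases we can take $\theta_y=O(q^{-d/4})$, which is at most $1/2$ in absolute value for large $C$.

If $m>T$, the only subfield of $L$ of height at most $T$ is $K$. Furthermore, $h(F_i)\geq m$ for $i<r$, so $d\geq c_1m/(\log m)^\omega$.
\end{proof}

\subparagraph{Proof of Theorem \ref{th1}}
We may assume that $L\subseteq\alge$, since otherwise there are no embeddings. Let $\Omega$ be the set of all $z\in G$ with $L\cap\Da^z=\Ha$. It is a union of double cosets $G_LzU$. By the Skolem--Noether theorem, for $x\in G$ we have
$$r(\Ha,\Da^x)=\sum_{G_LzU\subseteq\Omega}r_z(x),\qquad r_z(x)=\#\{\gamma\in\Ba_L^*\backslash\alge^*:\gamma x\in G_LzU\}.$$
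These numbers are finite, because there are only finitely many maps of vector bundles $\Ha\to\Da^x$. Unfolding gives a constant $c_z>0$ such that
$$\int_{[G]}r_z(x)f(x)\,dx=\int_{\Ba_L^*\backslash G_LzU}f(x)\,dx=c_z\int_{[G_L]}f(bz)\,db$$
for every function $f$ on $Y$. In other words, $x\mapsto r_z(xz)$ is $c_z$ times the density of the measure $\mu$ attached to the order $\Da^z$. This order has height $\delta$ and meets $L$ in $\Ha$, so Proposition \ref{main} applies to it with $E=K$. We conclude that $r_z(x)=(1+\theta)\bar r_z(x)$, where $\bar r_z(x)\geq0$ depends only on the reduced norm of $x$, and $\theta$ satisfies the two bounds in the proposition.

Summing over $z$, the same kind of formula holds for $r(\Ha,\Da^x)$. Every order in the spinor genus of $\Da$ is conjugate to some $\Da^x$ with $x$ of reduced norm $1$. Comparing $x$ with $1$ proves both statements. \qed

\subparagraph{Proof of Theorem \ref{th2}}
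The field $E$ in Proposition \ref{main} is contained in the core of $\Ha$. Hence $x\in G_E$ and $N_E(x)=1$. The image of $x$ in $Y$ has positive measure for $\nu_E$, and therefore also for $\mu$. This means that $x\in\alge^*bU$ for some $b\in G_L$. So $\Da^x$ is conjugate to $\Da^b$, and $L\cap\Da^b=\Ha$. \qed

\subparagraph{Proof of Corollary \ref{c1}}
By Theorem \ref{th1}, it is enough to show that every spinor genus contains an order representing $\Ha$ optimally. The argument is standard; compare \cite{LS}. We may assume that $L\cap\Da=\Ha$. Since $L\otimes K_v\subseteq\alge_v$ is a field, $v$ splits completely in no non-trivial subextension of $L$. By class field theory, $J_K=K^*N_{L/K}(J_L)K_v^*$. The reduced norm is surjective from $\alge^*$ to $K^*$, from $\Ba_{L,\ad}^*$ to $J_L$, and from $\alge_v^*$ to $K_v^*$. So any $y\in\alge_\ad^*$ can be written as $y=\gamma xbz$, where $\gamma\in\alge^*$, $b\in\Ba_{L,\ad}^*$, $z\in\alge_v^*$, and $x$ has reduced norm $1$. The element $z$ normalizes $\Da$. Thus $\Da^y$ is in the spinor genus of $\Da^b$, which meets $L$ in $\Ha$. \qed

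\subparagraph{Proof of Corollary \ref{c2}}
Suppose that $\Ha\subseteq\Da'$ for some $\Da'$ in the spinor genus of $\Da$. The order $\Ha'=L\cap\Da'$ satisfies $m(\Ha')\geq m(\oink_L)>T$. By Theorem \ref{th1}, it is represented by $\Da$, and hence so is $\Ha$. The converse is trivial.

If $n$ is prime, then $m(\Ha)=h(\Ha)$ for all orders in subfields of $\alge$. A genus has finitely many conjugacy classes, and a vector bundle has finitely many subbundles of degree at least $-T$. So each genus optimally represents only finitely many orders of height at most $T$, as asserted after Theorem \ref{th1}. For the last claim of the corollary, apply this to $\oink_L$ and the genus of maximal orders. \qed

\begin{example}
We show that the threshold must grow at least linearly with $\delta$. Let $K=\finitum_q(t)$, and let $P$ be a finite place of large degree prime to $n$. Let $\alge$ have invariants $1/n$ at $P$ and $-1/n$ at $\infty$, and be split elsewhere. A maximal order $\Da$ has height $\delta=\frac12n(n-1)(\deg P+1)$. The field $L=\finitum_{q^n}(t)$ embeds in $\alge$.

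For an effective divisor $R$ of degree $j$, prime to $P$ and $\infty$, put $\Ha_R=\oink_X+\oink_L(-R)$. Then $h(\Ha_R\cap F)=([F:K]-1)j$ for every intermediate field $F$, so $m(\Ha_R)\geq j$. Some maximal order represents $\Ha_R$ optimally: start from one containing $\oink_L$, and replace its completion at each place $v$ in $R$ by $\mathrm{End}_{\oink_v}(\Ha_{R,v})$. By the proof of Corollary \ref{c1}, such an order exists in every spinor genus of maximal orders.

Let $R\neq R'$ be two such divisors of degree $j$. Suppose that $\Da$ represents both $\Ha_R$ and $\Ha_{R'}$ optimally. The two images of $L$ meet only in $K$, since for $F\neq K$ the order $\Ha_R\cap F$ determines $R$. So these images generate $\alge$, and Lemma \ref{heights}(3) gives $\delta\ll j$. Now take $j=\lfloor\epsilon\delta\rfloor$ for a small constant $\epsilon>0$. Then one of the two orders is optimally represented by the spinor genus of $\Da$, but not by $\Da$. We do not know whether the logarithmic factor in $T$ can be removed.
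\end{example}

\begin{thebibliography}{99}

\bibitem{AT} {\sc S.A. Altu\u g} and {\sc J. Tsimerman}, \textit{Metaplectic Ramanujan conjecture over function fields with applications to quadratic forms}, Int. Math. Res. Not. (2014). arXiv:1008.0430.

\bibitem{spinor} {\sc L. Arenas-Carmona}, \textit{Applications of spinor class fields: embeddings of orders and quaternionic lattices}, Ann. Inst. Fourier \textbf{53} (2003), 2021--2038.

\bibitem{abelianos} {\sc L. Arenas-Carmona}, \textit{Representation fields for commutative orders}, Ann. Inst. Fourier \textbf{62} (2012). arXiv:1104.1809.

\bibitem{maximal} {\sc L. Arenas-Carmona}, \textit{Maximal selectivity for orders in fields}, J. Number Theory \textbf{132} (2012). arXiv:1110.0233.

\bibitem{BR} {\sc A.I. Badulescu} and {\sc Ph. Roche}, \textit{Global Jacquet--Langlands correspondence for division algebras in characteristic $p$}, Int. Math. Res. Not. (2017). arXiv:1302.5289.

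\bibitem{BL} {\sc J. Bourgain} and {\sc E. Lindenstrauss}, \textit{Entropy of quantum limits}, Comm. Math. Phys. \textbf{233} (2003), 153--171.

\bibitem{Chevalley} {\sc C. Chevalley}, \textit{L'arithm\'etique dans les alg\`ebres de matrices}, Hermann, Paris, 1936.

\bibitem{CF} {\sc T. Chinburg} and {\sc E. Friedman}, \textit{An embedding theorem for quaternion algebras}, J. London Math. Soc. \textbf{60} (1999), 33--44.

\bibitem{COU} {\sc L. Clozel}, {\sc H. Oh} and {\sc E. Ullmo}, \textit{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{DSP} {\sc W. Duke} and {\sc R. Schulze-Pillot}, \textit{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.

\bibitem{ELMV} {\sc M. Einsiedler}, {\sc E. Lindenstrauss}, {\sc Ph. Michel} and {\sc A. Venkatesh}, \textit{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. \textbf{173} (2011), 815--885.

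\bibitem{EMPZ} {\sc A. El-Guindy}, {\sc R. Masri}, {\sc M. Papanikolas} and {\sc G. Zeng}, \textit{Equidistribution of Gross points over rational function fields}, arXiv:1905.07001.

\bibitem{ER} {\sc P. Erd\H os} and {\sc A. R\'enyi}, \textit{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{Kh} {\sc I. Khayutin}, \textit{Arithmetic of double torus quotients and the distribution of periodic torus orbits}, Duke Math. J. \textbf{168} (2019).

\bibitem{Laf} {\sc L. Lafforgue}, \textit{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem{Lam} {\sc T.Y. Lam}, \textit{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem{Linnik} {\sc Yu.V. Linnik}, \textit{Ergodic properties of algebraic fields}, Springer, 1968.

\bibitem{LS} {\sc B. Linowitz} and {\sc T.R. Shemanske}, \textit{Local selectivity of orders in central simple algebras}, arXiv:1204.2526.

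\bibitem{mixing} \textit{Mixing of ring class packets on quaternionic quotients}, preprint, arXiv:2612.43346.

\bibitem{MW} {\sc C. M\oe glin} and {\sc J.-L. Waldspurger}, \textit{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 605--674.

\bibitem{OAI} {\sc OpenAI}, \textit{Equidistribution of prime-degree torus packets with arbitrary local type}, preprint, 2026, github.com/openai/math.

\bibitem{Rosen} {\sc M. Rosen}, \textit{Number theory in function fields}, Springer, 2002.

\bibitem{Saettone} {\sc F.M. Saettone}, \textit{Duke for Drinfeld}, arXiv:2606.21163.

\bibitem{ST} {\sc V. Shende} and {\sc J. Tsimerman}, \textit{Equidistribution on the space of rank two vector bundles over the projective line}, arXiv:1307.8237.

\bibitem{SV} {\sc L. Silberman} and {\sc A. Venkatesh}, \textit{Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras}, arXiv:1606.02267.

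\bibitem{Venkatesh} {\sc A. Venkatesh}, \textit{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

\end{thebibliography}
\end{document}
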